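\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\curlop}{\nabla\times}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\vp}{\varphi}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Ground states of semilinear Maxwell equations in $\R^3$\\ by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mederski's theorem on ground states of
$$\curlop(\curlop E)+V(x)E=\partial_EF(x,E)\quad\text{in }\R^3,$$
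where $V\le0$ has $L^{3/2}$-norm below the Sobolev constant and $F$ is periodic in $x$, supercritical at zero and subcritical at infinity. One pointwise inequality is used twice. First it shows that every minimizing sequence on the Nehari-Pankov manifold is a Palais-Smale sequence. Then, together with the div-curl lemma, it turns a nonzero weak limit of such a sequence into a minimizer. No critical point theorem, almost everywhere convergence of minimizing sequences or profile decomposition is needed. The convexity hypothesis of the original theorem can be dropped, and the ground state exists for every admissible $V$.
\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

Consider a medium with constant permeability $\mu>0$, permittivity $\varepsilon(x)\geq 0$ and a nonlinear polarization. For an electric field $E(x)\cos(\omega t)$, Maxwell's equations reduce to
\begin{equation}\label{eq}
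\curlop(\curlop E)+V(x)E=f(x,E)\qquad\text{in }\R^3,
\end{equation}
where $V=-\mu\omega^2\varepsilon$ and $f=\partial_EF$ describes the polarization. A typical example is
$$f(x,E)=\Gamma(x)\min\{|E|^{p-2},|E|^{q-2}\}E,\qquad 2<p<6<q,$$
with $\Gamma$ periodic and bounded between two positive constants. The associated energy is
\begin{equation}\label{energy}
\E(E)=\frac12\int_{\R^3}|\curlop E|^2\,dx+\frac12\int_{\R^3}V(x)|E|^2\,dx-\int_{\R^3}F(x,E)\,dx .
\end{equation}
Since the curl annihilates gradients, $\E$ is strongly indefinite, and bounded sequences in the energy space need not be compact even locally.

The first solutions of \eqref{eq} with $V=0$ were cylindrically symmetric \cite{ABDF,DS}. Mederski \cite{M} obtained ground states without symmetry, and allowed small $V\le0$. Following Pankov \cite{P}, Szulkin and Weth \cite{SW}, and Bartsch and Mederski \cite{BM}, he parametrizes the Nehari-Pankov manifold by a sphere and finds a Palais-Smale sequence on it. He then proves a possibly infinite profile decomposition and compares energy levels with those of the problem with $V=0$.

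Two later proofs treat the case $V=0$. Mederski, Schino and Szulkin \cite{MSS} maximize over the gradients, apply the mountain pass theorem to the reduced functional, and use uniform strict convexity of $F$ to get almost everywhere convergence of the gradient parts. Mandel \cite{Ma} inverts $f$, which he assumes to be radial in $E$, and applies mountain pass theory to the dual functional, with local compactness coming from strong monotonicity. Both papers also prove multiplicity and admit growth conditions that we do not consider. For recent versions of the Nehari-Pankov method in settings with compact embeddings see \cite{B,MW}. These rest on the continuity of the Nehari map and the differentiability of a reduced functional. The introduction of \cite{B} also describes a direct minimization by Mederski and Szulkin for the pure critical power.

Our proof uses no reduced or dual functional, no Ekeland principle or deformation, and no preliminary solution of the problem with $V=0$. It starts from the pointwise inequality \eqref{point}, which is due to \cite{SW} for scalar equations and to \cite{BM,M,MSS} for vector fields. Its usual purpose is to show that a point $E$ of the Nehari-Pankov manifold maximizes $\E$ on the half-space spanned by $E$ and the gradients; see \cite{T} for a related use off the manifold. We apply it in two other ways.
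\begin{itemize}
\item We apply it on the half-space through $E+\phi$, with $\phi$ arbitrary. This bounds $\E'(E)$ in terms of the excess of $\E(E)$ over the ground state level (Theorem \ref{ThGrad}). The estimate is analogous to the descent estimates for Sobolev gradient methods, cf.\ \cite{CLXY,HP}.
\item We localize it and pass to the weak limit. The only product of two weakly convergent sequences that appears is a div-curl product, so the limit of $f(x,E_n)$ never has to be identified. Treating the polarization as a separate unknown is in the spirit of \cite{Ma}.
\end{itemize}
We have not found these two steps in the literature. The other ingredients are classical: the Helmholtz decomposition, Lions' vanishing lemma \cite{L} and the div-curl lemma of Murat and Tartar \cite{Mu}. We prove the versions we need.

Section \ref{sec:results} contains the hypotheses and results, and Section \ref{sec:setting} the function spaces. Theorem \ref{ThGrad} is proved in Section \ref{sec:nehari}. Section \ref{sec:bounded} gives the two lemmas on bounded sequences, and Section \ref{sec:proof} completes the proof of the main theorem.

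\section{Main results}\label{sec:results}

Fix $2<p<6<q$ and put $\Phi(s):=\min\{s^p,s^q\}$ for $s\geq 0$. We write $|\cdot|_r$ for the norm of $L^r(\R^3)$, and $S$ for the best constant in $S|u|_6^2\le|\nabla u|_2^2$. Integrals are over $\R^3$ unless otherwise indicated. The hypotheses are labelled as in \cite{M}.
\begin{itemize}
\item[(V)] $V\in L^{\frac p{p-2}}(\R^3)\cap L^{\frac q{q-2}}(\R^3)$, $V\le0$ a.e., and $|V|_{3/2}<S$.
\item[(F1)] $F:\R^3\times\R^3\to\R$ has a derivative $f=\partial_uF$ in the second variable, and $f$ is a Carath\'eodory function, $\Z^3$-periodic in $x$.
\item[(F3)] $F(x,u)\ge c_1\Phi(|u|)$ and $|f(x,u)|\le c_2\min\{|u|^{p-1},|u|^{q-1}\}$, where $c_1,c_2>0$.
\item[(F4)] $f(x,u)\cdot u\ge2F(x,u)$ for $u\ne0$.
\item[(F5)] Whenever $f(x,u)\cdot v=f(x,v)\cdot u>0$,
$$F(x,u)-F(x,v)\le\frac{(f(x,u)\cdot u)^2-(f(x,u)\cdot v)^2}{2f(x,u)\cdot u}.$$
\end{itemize}
Here (F4) and (F5) are the weak forms, taken from \cite{MSS}, of the corresponding conditions of \cite{M}. The convexity condition (F2) of \cite{M} is not assumed.

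The energy space $X=\D(\mathrm{curl},p,q)$ is recalled in Section \ref{sec:setting}. The Nehari-Pankov manifold and the ground state level are
\begin{gather*}
\M:=\{E\in X\setminus\{0\}:\ \E'(E)E=0,\ \ \E'(E)\nabla\vp=0\text{ for all }\vp\in\cC_0^\infty(\R^3)\},\\
c:=\inf_{\M}\E .
\end{gather*}
We use $\M$ only as a set. It contains every nontrivial critical point of $\E$.

\begin{Th}\label{ThMain}
Under \textup{(V)}, \textup{(F1)} and \textup{(F3)--(F5)}, the functional $\E$ has a critical point $E\in\M$ with $\E(E)=c>0$. Thus \eqref{eq} has a ground state solution.
\end{Th}

This contains \cite[Theorem 2.1]{M}. There a solution is found under the stronger hypotheses just mentioned, and a ground state is asserted when $V<0$ a.e.\ or $V=0$. The following estimate takes the place of critical point theory.

\begin{Th}\label{ThGrad}
Under the same hypotheses, $0<c<\infty$, and for all $E\in\M$ and $\phi\in X$
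\begin{equation}\label{grad}
-\E'(E)\phi\le\frac12|\curlop\phi|_2^2+\frac{\E(E)-c}{2c}\,|\curlop(E+\phi)|_2^2 .
\end{equation}
Every sequence $(E_n)\subset\M$ with $\E(E_n)\to c$ is bounded in $X$ and satisfies $\E'(E_n)\to0$ in $X^*$. In particular, every minimizer of $\E$ on $\M$ is a critical point of $\E$.
\end{Th}

\section{Variational setting}\label{sec:setting}

Let $L^{p,q}:=L^p(\R^3,\R^3)+L^q(\R^3,\R^3)$, with the norm
$$|E|_{p,q}:=\inf\{|E_1|_p+|E_2|_q:\ E=E_1+E_2\},$$
which is equivalent to the one used in \cite{M}. This space is reflexive, and its dual is $L^{p'}\cap L^{q'}$ under the pairing $\int P\cdot E\,dx$; see \cite{BPR}. With $\varrho(E):=\int\Phi(|E|)\,dx$ we have
\begin{equation}\label{modular}
|E|_{p,q}\le\varrho(E)^{1/p}+\varrho(E)^{1/q},\qquad
\varrho(E)\le2^q\big(|E|_{p,q}^p+|E|_{p,q}^q\big).
\end{equation}
For the first inequality, split $E$ according to whether $|E|>1$. For the second, use $\Phi(|a+b|)\le2^q(|a|^p+|b|^q)$. Since $\Phi(s)\le s^6$, there are continuous embeddings $L^6\subset L^{p,q}\subset L^p_{loc}$.

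The space $X=\D(\mathrm{curl},p,q)$ is the completion of $\cC_0^\infty(\R^3,\R^3)$ in the norm
$$\|E\|:=(|\curlop E|_2^2+|E|_{p,q}^2)^{1/2}.$$
By Sobolev's inequality, $\D:=\{u\in L^6(\R^3,\R^3):\nabla u\in L^2\}$, normed by $|\nabla u|_2$, embeds continuously in $X$. On $\D$ we have $|\nabla u|_2^2=|\curlop u|_2^2+|\dv u|_2^2$. Let $\W$ be the closure of $\{\nabla\vp:\vp\in\cC_0^\infty(\R^3)\}$ in $L^{p,q}$. It is also a closed subspace of $X$, and the curl vanishes on it. All these spaces and norms are invariant under translations.

\begin{Lem}\label{LemHelm}
Every $E\in X$ can be written as $E=u+w$ with $u\in\D$, $\dv u=0$ and $w\in\W$. Moreover $|\nabla u|_2=|\curlop E|_2$.
\end{Lem}

\begin{proof}
Let first $E\in\cC_0^\infty$, and let $\psi$ be the Newton potential with $\Delta\psi=\dv E$. It is smooth and $D^k\psi=O(|x|^{-1-k})$ at infinity. Hence $u:=E-\nabla\psi$ is a divergence-free element of $\D$, and $|\nabla u|_2=|\curlop u|_2=|\curlop E|_2$. If $\eta\in\cC_0^\infty$ equals $1$ near $0$, then $\nabla(\eta(\cdot/R)\psi)\to\nabla\psi$ in $L^6$ as $R\to\infty$, so $\nabla\psi\in\W$. The linear map $E\mapsto u$ extends to $X$ by continuity, and the stated properties are preserved.
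\end{proof}

Letting $u\to0$ in (F4) and using $F\geq 0$ gives $F(x,0)=0$. Therefore $F$ is a Carath\'eodory function, periodic in $x$, and $F(x,u)\le c_2\Phi(|u|)$. Put
\begin{gather*}
G(x,u):=F(x,u)-\tfrac12V(x)|u|^2,\qquad g(x,u):=f(x,u)-V(x)u,\\
H(x,u):=\tfrac12g(x,u)\cdot u-G(x,u)=\tfrac12f(x,u)\cdot u-F(x,u).
\end{gather*}
Then $G\ge F\ge0$ and $H\ge0$, and
$$\E(E)=\frac12|\curlop E|_2^2-I(E),\qquad I(E):=\int G(x,E)\,dx .$$

\begin{Lem}\label{LemI}
We have $I\in\cC^1(L^{p,q})$ with $I'(E)Z=\int g(x,E)\cdot Z\,dx$. The map $E\mapsto g(x,E)$ sends bounded subsets of $L^{p,q}$ to bounded subsets of $L^{p'}\cap L^{q'}$. Moreover
\begin{equation}\label{coercive}
|E|_{p,q}^p\le C\,(1+I(E)).
\end{equation}
\end{Lem}

\begin{proof}
By H\"older's inequality,
$$\int|V||E_1+E_2|^2\,dx\le2|V|_{\frac p{p-2}}|E_1|_p^2+2|V|_{\frac q{q-2}}|E_2|_q^2,$$
so the $V$-term is a bounded quadratic form on $L^{p,q}$. By (F3), $|f(x,u)|^{p'}+|f(x,u)|^{q'}\le C\Phi(|u|)$. With \eqref{modular} this gives the boundedness assertion. Dominated convergence then gives the derivative and its continuity, since a convergent sequence in $L^{p,q}$ has a subsequence that converges a.e.\ and is dominated by a function in $L^p+L^q$. Finally, \eqref{coercive} follows from $I\ge c_1\varrho$ and \eqref{modular}.
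\end{proof}

Thus $\E\in\cC^1(X)$, and its critical points are weak solutions of \eqref{eq}.

\section{Nehari-Pankov manifold}\label{sec:nehari}

Let $E\in\M$ and $P:=g(x,E)$. By the definition of $\M$,
\begin{equation}\label{onM}
\int P\cdot w\,dx=0\ \ (w\in\W),\qquad
\int P\cdot E\,dx=|\curlop E|_2^2,\qquad
\E(E)=\int H(x,E)\,dx .
\end{equation}
In particular $\dv P=0$. Also $|\curlop E|_2^2\ge2I(E)>0$, so $E\notin\W$.

The next lemma, with its proof, is a rearrangement of the pointwise estimate in \cite{BM,M}.

\begin{Lem}\label{LemPoint}
For a.e.\ $x$, all $u,z\in\R^3$ and all $t\ge0$,
\begin{equation}\label{point}
H(x,u)\ \ge\ g(x,u)\cdot\Big(tz-\frac{t^2}2u\Big)-G(x,z).
\end{equation}
\end{Lem}

\begin{proof}
The terms containing $V$ on the right add up to $\frac12V|z-tu|^2\le0$, and $H$ does not involve $V$. So we may assume $V=0$, and we omit $x$. The case $u=0$ is clear. Let $u\ne0$, so that $a:=f(u)\cdot u>0$. For $s\ge0$ put
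$$z_s:=z+(s-t)u,\qquad h(s):=s\,f(u)\cdot z_s-\frac{s^2}2a-F(z_s).$$
We must show that $h(t)\le H(u)$. By (F3), $h(s)\to-\infty$ as $s\to\infty$, so $h$ attains its maximum at some $s\ge0$. Let $b:=f(u)\cdot z_s$. If $s=0$ or $b\le0$, then $h(s)\le0\le H(u)$. Otherwise $0=h'(s)=b-f(z_s)\cdot u$, and (F5) applies to $u$ and $z_s$. It gives
$$h(s)=sb-\frac{s^2}2a-F(z_s)\le\frac{b^2}{2a}-F(z_s)\le\frac a2-F(u)=H(u).\eqno\qed$$
\renewcommand{\qed}{}
\end{proof}

For $t=1$, \eqref{point} says that $G(x,z)\ge G(x,u)+g(x,u)\cdot(z-u)$. Hence $I$ is convex and, being continuous, weakly lower semicontinuous on $L^{p,q}$.

For $E\in X\setminus\W$ let $\A(E):=\{tE+w:\ t\ge0,\ w\in\W\}$.

\begin{Lem}\label{LemFibre}
There is $\alpha>0$ with the following property. For every $E\in X\setminus\W$, the functional $\E$ attains its maximum on $\A(E)$ at a point $Z=tE+w\in\M$, with $t>0$ and $\E(Z)\ge\alpha$.
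\end{Lem}

\begin{proof}
By Lemma \ref{LemHelm}, $\A(E)$ contains some $v\in\D$ with $|\nabla v|_2=|\curlop v|_2=1$. By (V) and $F(x,u)\le c_2|u|^6$,
$$\E(rv)\ge\frac12\Big(1-\frac{|V|_{3/2}}S\Big)r^2-c_2S^{-3}r^6=:\alpha>0$$
for a small $r>0$ that does not depend on $E$.

Let $d>0$ be the distance from $E$ to $\W$ in $L^{p,q}$. For $Z=tE+w\in\A(E)$ we have $td\le|Z|_{p,q}$, so \eqref{coercive} gives
$$\E(Z)\le\frac{|\curlop E|_2^2}{2d^2}|Z|_{p,q}^2-\frac1C|Z|_{p,q}^p+1 .$$
Since $p>2$, a maximizing sequence $t_nE+w_n$ is bounded in $L^{p,q}$. We may therefore assume $t_n\to t$ and $w_n\weakto w\in\W$. By the lower semicontinuity of $I$, the point $Z=tE+w$ is a maximizer. As $\E\le0$ on $\W$, we have $t>0$. Hence $\E'(Z)$ vanishes on $\R E+\W$, and so $Z\in\M$.
\end{proof}

\begin{Prop}\label{PropKey}
If $E\in\M$, $\phi\in X$, $t\ge0$ and $w\in\W$, then
\begin{equation}\label{key}
\E\big(t(E+\phi)+w\big)\le\E(E)+t^2\Big(\E'(E)\phi+\frac12|\curlop\phi|_2^2\Big).
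\end{equation}
\end{Prop}

\begin{proof}
Let $Z:=t(E+\phi)+w$ and $P:=g(x,E)$. Integrate \eqref{point} with $u=E(x)$ and $z=Z(x)$. By \eqref{onM},
$$\E(E)\ge\frac{t^2}2|\curlop E|_2^2+t^2\int P\cdot\phi\,dx-I(Z).$$
Now substitute $-I(Z)=\E(Z)-\frac{t^2}2|\curlop(E+\phi)|_2^2$ and expand the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThGrad}]
By Lemma \ref{LemFibre}, $\M\ne\emptyset$. By \eqref{key} with $\phi=0$, each $E\in\M$ maximizes $\E$ on $\A(E)$. Hence $\alpha\le c<\infty$.

To prove \eqref{grad}, let $\beta:=-\E'(E)\phi-\frac12|\curlop\phi|_2^2$. We may assume $\beta>0$. Then $\E'(E)(E+\phi)=\E'(E)\phi<0$, so $E+\phi\notin\W$. Lemma \ref{LemFibre} provides $Z=t(E+\phi)+w\in\M$ with $t>0$. From \eqref{key} and from $I\ge0$ we get
$$c\le\E(Z)\le\E(E)-t^2\beta,\qquad c\le\E(Z)\le\frac{t^2}2|\curlop(E+\phi)|_2^2 .$$
The first inequality gives $\beta\le t^{-2}(\E(E)-c)$, and the second bounds $t^{-2}$. This is \eqref{grad}.

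Now let $E_n\in\M$ with $\E(E_n)\to c$, and put $r_n:=|\curlop E_n|_2$. Since $I(E_n)\le r_n^2/2$, \eqref{coercive} gives $|E_n|_{p,q}^p\le C(1+r_n^2)$. If $r_n\to\infty$ along a subsequence, then $E_n/r_n\to0$ in $L^{p,q}$, because $p>2$. For every $s>0$ we would then have
$$\E(E_n)\ge\E(sE_n/r_n)=\frac{s^2}2-I(sE_n/r_n)\to\frac{s^2}2,$$
which is impossible for $s^2>2c$. So $(E_n)$ is bounded in $X$.

Finally, apply \eqref{grad} to $\pm s\phi$, where $\|\phi\|\le1$ and $0<s\le1$. This gives
$$\|\E'(E_n)\|_{X^*}\le\frac s2+\frac{\E(E_n)-c}{2cs}(r_n+1)^2 .$$
Let $n\to\infty$ and then $s\to0$ to obtain $\E'(E_n)\to0$. The last assertion of the theorem is the case of a constant sequence.
\end{proof}

\section{Analysis of bounded sequences}\label{sec:bounded}

The first lemma is a version of Lions' lemma \cite{L}; cf.\ \cite[Lemma 4.1]{DS}.

\begin{Lem}\label{LemLions}
Let $(u_n)$ be bounded in $\D$, with $\inf_n|u_n|_{p,q}>0$. Then, along a subsequence, there are $y_n\in\Z^3$ such that $u_n(\cdot+y_n)\weakto u\ne0$ in $\D$.
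\end{Lem}

\begin{proof}
Let $Q$ range over the cubes $y+(0,1)^3$, $y\in\Z^3$, and put $\delta_n:=\sup_Q\|u_n\|_{L^p(Q)}$. Let $\bar u_n$ be the function that equals, on each $Q$, the mean of $u_n$ over $Q$. Then $|\bar u_n|\le\delta_n$. Moreover $\|u_n-\bar u_n\|_{L^p(Q)}$ is at most $2\delta_n$, and at most $C\|\nabla u_n\|_{L^2(Q)}$ by the Sobolev-Poincar\'e inequality. Summing over the cubes,
$$|u_n-\bar u_n|_p^p\le C\delta_n^{p-2}|\nabla u_n|_2^2,\qquad|\bar u_n|_q^q\le\delta_n^{q-6}|u_n|_6^6 .$$
Hence $\inf_n\delta_n>0$. Choose $y_n$ with $\|u_n(\cdot+y_n)\|_{L^p((0,1)^3)}\ge\delta_n/2$, and apply Rellich's theorem, using $p<6$.
\end{proof}

The second is a special case of the div-curl lemma \cite{Mu}. A similar cut-off argument is used in \cite{MSS}.

\begin{Lem}\label{LemDivCurl}
Suppose that $u_n\weakto u$ in $\D$, $w_n\weakto w$ in $\W$ and $P_n\weakto P$ in $L^{p'}\cap L^{q'}$, with $\dv P_n=0$. Then for every $\eta\in\cC_0^\infty(\R^3)$
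$$\int\eta\,P_n\cdot(u_n+w_n)\,dx\to\int\eta\,P\cdot(u+w)\,dx .$$
\end{Lem}

\begin{proof}
Subtracting the limits, we may assume $u=w=0$. Let $B$ be a ball containing the support of $\eta$. Then $u_n\to0$ in $L^p(B)$, so $\int\eta P_n\cdot u_n\,dx\to0$. Choose $\vp_n\in\cC_0^\infty(\R^3)$ with $|w_n-\nabla\vp_n|_{p,q}\to0$, and let $m_n$ be the mean of $\vp_n$ over $B$. Since $\nabla\vp_n\weakto0$ in $L^p(B)$, the theorems of Poincar\'e and Rellich give $\vp_n-m_n\to0$ in $L^p(B)$. Testing $\dv P_n=0$ with $\eta(\vp_n-m_n)$, we find
$$\int\eta\,P_n\cdot w_n\,dx=-\int(\vp_n-m_n)\,P_n\cdot\nabla\eta\,dx+o(1)\to0.\eqno\qed$$
\renewcommand{\qed}{}
\end{proof}

\section{Proof of Theorem \ref{ThMain}}\label{sec:proof}

By Theorem \ref{ThGrad}, it suffices to find $Z\in\M$ with $\E(Z)\le c$. Take $E_n\in\M$ with $\E(E_n)\to c$. By the same theorem, $(E_n)$ is bounded and $\E'(E_n)\to0$.

\medskip\noindent
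{\it Step 1. A weak limit outside $\W$.}
Write $E_n=u_n+w_n$ as in Lemma \ref{LemHelm}, and put $P_n:=g(x,E_n)$. The sequences $(u_n)$, $(w_n)$ and $(P_n)$ are bounded in $\D$, $\W$ and $L^{p'}\cap L^{q'}$ respectively. By \eqref{onM},
$$2c\le|\curlop E_n|_2^2=\int P_n\cdot u_n\,dx\le C|u_n|_{p,q}.$$
So Lemma \ref{LemLions} provides translations $y_n\in\Z^3$. Passing to a subsequence, we may assume that either $|y_n|\to\infty$ or $y_n$ is constant. In the second case we may take $y_n=0$. Denote translation by a tilde, as in $\widetilde E_n:=E_n(\cdot+y_n)$. Along a further subsequence,
$$\widetilde u_n\weakto u\ne0,\qquad\widetilde w_n\weakto w,\qquad\widetilde P_n\weakto P .$$
Let $E:=u+w$. Since $\dv u=0$, we have $|\curlop E|_2=|\nabla u|_2>0$, so $E\notin\W$. Passing to the limit in $\E'(E_n)(\phi(\cdot-y_n))\to0$ gives
\begin{equation}\label{limit}
\int P\cdot\phi\,dx=\int(\curlop E)\cdot(\curlop\phi)\,dx\qquad\text{for all }\phi\in X .
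\end{equation}

\medskip\noindent
{\it Step 2. The half-space $\A(E)$ contains a minimizer.}
By Lemma \ref{LemFibre} there is $Z=tE+w'\in\M$ with $t>0$ and $w'\in\W$. Let $\eta\in\cC_0^\infty(\R^3)$ with $0\le\eta\le1$. Apply \eqref{point} at the point $x+y_n$ to the vectors $\widetilde E_n(x)$ and $Z(x)$, multiply by $\eta(x)$ and integrate. Since $H\ge0$ and $\E(E_n)=\int H(x,E_n)\,dx$, we obtain
\begin{equation}\label{local}
\E(E_n)\ge\int\eta\,\widetilde P_n\cdot\Big(tZ-\frac{t^2}2\widetilde E_n\Big)dx-\int\eta\,G(x+y_n,Z)\,dx .
\end{equation}

The last integral converges to a limit that is at most $I(Z)$. If $y_n=0$, this holds because $G\ge0$. If $|y_n|\to\infty$, then $V(\cdot+y_n)\to0$ in $L^{p/(p-2)}_{loc}$, while $Z\in L^p_{loc}$. By the periodicity of $F$, the limit is then $\int\eta F(x,Z)\,dx\le I(Z)$.

Lemma \ref{LemDivCurl} applies to the first integral in \eqref{local}. Therefore
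$$c\ge\int\eta\,P\cdot\Big(tZ-\frac{t^2}2E\Big)dx-I(Z).$$
Let $\eta\to1$ pointwise, use dominated convergence, and apply \eqref{limit} with $\phi=tZ-\frac{t^2}2E$. Since $\curlop\phi=\frac{t^2}2\curlop E$, we conclude that
$$c\ge\frac{t^2}2|\curlop E|_2^2-I(Z)=\E(Z).$$
Thus $Z$ minimizes $\E$ on $\M$. By Theorem \ref{ThGrad}, it is a critical point of $\E$, and $\E(Z)=c>0$.\qed

\begin{thebibliography}{99}

\bibitem{ABDF} A. Azzollini, V. Benci, T. D'Aprile, D. Fortunato, \emph{Existence of static solutions of the semilinear Maxwell equations}, Ric. Mat. 55 (2006), 283--297.

\bibitem{BPR} M. Badiale, L. Pisani, S. Rolando, \emph{Sum of weighted Lebesgue spaces and nonlinear elliptic equations}, NoDEA Nonlinear Differential Equations Appl. 18 (2011), 369--405.

\bibitem{BM} T. Bartsch, J. Mederski, \emph{Ground and bound state solutions of semilinear time-harmonic Maxwell equations in a bounded domain}, Arch. Ration. Mech. Anal. 215 (2015), 283--306.

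\bibitem{B} B. Bieganowski, \emph{A Nehari-Pankov manifold approach to ground states of curl-curl problems with sign-changing nonlinearities}, arXiv:2612.25057.

\bibitem{CLXY} Z. Chen, W. Liu, Z. Xie, W. Yi, \emph{Nehari manifold optimization and its application for finding unstable solutions of semilinear elliptic PDEs}, arXiv:2404.09892.

\bibitem{DS} T. D'Aprile, G. Siciliano, \emph{Magnetostatic solutions for a semilinear perturbation of the Maxwell equations}, Adv. Differential Equations 16 (2011), 435--466.

\bibitem{HP} P. Henning, D. Peterseim, \emph{Sobolev gradient flow for the Gross-Pitaevskii eigenvalue problem: global convergence and computational efficiency}, arXiv:1812.00835.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

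\bibitem{Ma} R. Mandel, \emph{Dual variational methods for static nonlinear Maxwell's equations}, arXiv:2109.00826. Earlier title: \emph{A simple variational approach to nonlinear Maxwell equations}.

\bibitem{MW} R. Mandel, T. Weth, \emph{Ground state solutions to generalized nonlinear wave equations with infinite-dimensional kernel}, arXiv:2510.22544.

\bibitem{M} J. Mederski, \emph{Ground states of time-harmonic semilinear Maxwell equations in $\R^3$ with vanishing permittivity}, Arch. Ration. Mech. Anal. 218 (2015), 825--861; arXiv:1406.4535.

\bibitem{MSS} J. Mederski, J. Schino, A. Szulkin, \emph{Multiple solutions to a nonlinear curl-curl problem in $\R^3$}, Arch. Ration. Mech. Anal. 236 (2020), 253--288; arXiv:1901.05776.

\bibitem{Mu} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.

\bibitem{P} A. Pankov, \emph{Periodic nonlinear Schr\"odinger equation with application to photonic crystals}, Milan J. Math. 73 (2005), 259--287.

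\bibitem{SW} A. Szulkin, T. Weth, \emph{Ground state solutions for some indefinite variational problems}, J. Funct. Anal. 257 (2009), 3802--3822.

\bibitem{T} X. Tang, \emph{Non-Nehari manifold method for asymptotically periodic Schr\"odinger equation}, arXiv:1405.2607.

\end{thebibliography}

\end{document}
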